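\documentclass[11pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{subsection}
\newcommand{\paragr}[1]{\par\medskip\refstepcounter{subsubsection}%
  \noindent\textbf{\thesubsubsection. #1} --- }
\newtheorem{theorem}{Theorem}[subsubsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Orb}{Orb}
\DeclareMathOperator{\End}{End}
\newcommand{\AAA}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\FF}{\mathfrak{F}}
\newcommand{\gl}{\mathfrak{gl}}
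\newcommand{\xx}{\mathfrak{x}}
\newcommand{\tm}{\tilde{\mathfrak{m}}}
\newcommand{\tn}{\tilde{\mathfrak{n}}}
\newcommand{\tA}{\tilde{\mathcal{A}}}
\newcommand{\ta}{\tilde a}
\newcommand{\tg}{\tilde g}
\newcommand{\tG}{\tilde G}
\newcommand{\tM}{\tilde M}
\newcommand{\tN}{\tilde N}
\newcommand{\tP}{\tilde P}
\newcommand{\tU}{\tilde U}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bs}{\backslash}

\title{Singular transfer for the Jacquet--Rallis trace formula\\
without global descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chaudouard and Zydor proved that all geometric terms of the Jacquet--Rallis
trace formulas, including the singular ones, agree on matching test functions.
We give a short proof of this theorem and of the accompanying density theorem.
It uses neither the descent of truncated distributions nor an uncertainty
principle. At one archimedean place, the invariant differential operators that
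annihilate the difference of the two sides form a two-sided ideal. This ideal
contains the discriminant, and a commutator computation shows that it
contains~$1$.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Main results}

\paragr{The Gan--Gross--Prasad conjecture.}
This conjecture \cite{GGP} relates periods of automorphic forms on
$U_n\times U_{n+1}$ to central values of Rankin--Selberg $L$-functions. Jacquet
and Rallis \cite{JR} proposed to prove it by comparing two relative trace
formulas; see \cite{Zh,BPCZ} for the realization of this plan. For general test
functions the comparison involves singular geometric terms, which are defined
by truncation. Chaudouard and Zydor \cite{CZ} proved that these terms match. The
purpose of this paper is to give a short proof of their theorem.

\paragr{The two geometric sides.}
Let $E/F$ be a quadratic extension of number fields, with conjugation
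$x\mapsto\bar x$. Let $\AAA$ be the ring of ad\`eles of $F$ and $\eta$ the
quadratic character attached to $E/F$. Fix $n\geq1$ and put
\[
V=F^n,\quad W=V\oplus Fe_0,\quad G=GL(V)\subset\tG=GL(W),\quad G'=G\times\tG .
\]
A subscript $E$ denotes extension of scalars to $E$, followed for groups by
restriction of scalars to $F$. Let $\Hc$ be a set of representatives for the
classes of nondegenerate Hermitian forms on $V_E$. Extend each $\Phi\in\Hc$ to
$W_E$ so that $e_0$ has length $1$ and is orthogonal to $V_E$. This gives
unitary groups $U_\Phi\subset\tU_\Phi$ and $U'_\Phi=U_\Phi\times\tU_\Phi$.

The categorical quotients of $G'_E$ by $G_E\times G'$ and of $U'_\Phi$ by
$U_\Phi\times U_\Phi$ are the same variety $\tA$. The geometric terms of the two
trace formulas, constructed by Zydor \cite{Zy3}, are distributions
$I^\eta_{\ta}$ on $G'_E(\AAA)$ and $I^\Phi_{\ta}$ on $U'_\Phi(\AAA)$, indexed by
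$\ta\in\tA(F)$. Their definition is recalled in \S\ref{S:groupdef}.

\paragr{Local orbital integrals.}\label{S:orb}
Let $v$ be a place of $F$ and let $\ta\in\tA(F_v)$ be regular semisimple. For
test functions $f_v$ on $G'_E(F_v)$ and $f^\Phi_v$ on $U'_\Phi(F_v)$, put
\[
\Orb_{\ta}(f_v)=\int_{G_E(F_v)\times G'(F_v)}(f_v\Omega)(x^{-1}zy)\,dx\,dy,
\qquad
\Orb_{\ta}(f^\Phi_v)=\int_{U_\Phi(F_v)^2}f^\Phi_v(x^{-1}zy)\,dx\,dy .
\]
Here $z$ is any $F_v$-point of the relevant group above $\ta$, and $\Omega$ is
the transfer factor of \S\ref{S:factors}. The second integral is defined only
when such a $z$ exists. The two functions \emph{match} if the integrals agree
whenever both are defined. A function is \emph{unstable} if all its regular
semisimple orbital integrals vanish.

\paragr{The main result.}
We prove the following theorem of Chaudouard and Zydor \cite[\S1.1.6]{CZ}.

\begin{theorem}\label{thm:main}
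Let $f\in C_c^\infty(G'_E(\AAA))$ and $f^\Phi\in C_c^\infty(U'_\Phi(\AAA))$, for
$\Phi\in\Hc$, be pure tensors such that $f_v$ and $f_v^\Phi$ match for all $v$
and $\Phi$. Then, for every $\ta\in\tA(F)$,
\[
I^\eta_{\ta}(f)=\sum_{\Phi\in\Hc}I^\Phi_{\ta}(f^\Phi),
\]
and only finitely many terms on the right are nonzero.
\end{theorem}

\paragr{The density theorem.}
The same argument gives the companion result \cite[\S1.1.7]{CZ}.

\begin{theorem}\label{thm:density}
Let $v$ be a place and $f=f_v\otimes f^v$ a test function on $G'_E(\AAA)$,
resp.\ $U'_\Phi(\AAA)$. If $f_v$ is unstable, then $I^\eta_{\ta}(f)=0$, resp.\
$I^\Phi_{\ta}(f)=0$, for every $\ta\in\tA(F)$.
\end{theorem}

These two statements also yield the formulation by restricted tensor products
given in the last section of \cite{CZ}; see \S\ref{S:tensor}.

\subsection{Strategy and plan of the article}

\paragr{Earlier work.}
The case $n=1$ goes back to Jacquet \cite{Ja}. In general, Chaudouard and Zydor
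pass to Lie algebras and prove a descent formula for the truncated
distributions at every semisimple element, on both sides. This takes most of
their paper. It requires a Jordan decomposition, \'etale slices, a combinatorial
study of cones and several auxiliary kernels. Induction then leaves the
nilpotent term, which they treat with the infinitesimal trace formula and
Aizenbud's uncertainty principle \cite{Ai}. Later work uses their theorem as an
input \cite{BPCZ,BLX} or studies particular singular terms more explicitly
\cite{Lu}. We know of no other proof of the full statement.

We keep their passage to Lie algebras and three of their inputs:
Zydor's infinitesimal trace formula (Theorem~\ref{thm:zydor}), the compatibility
of matching with the Fourier transform (Theorem~\ref{thm:zx}), and the
fundamental lemma at almost all places (\S\ref{S:FL}). Everything between these
inputs and the infinitesimal transfer is replaced by Section~\ref{sec:alg} and
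Proposition~\ref{prop:vanish}. No result proved in \cite{CZ} is used. We do not
recover their descent formulas, or their results on the finer distributions
indexed by semisimple orbits.

\paragr{Strategy.}
Let $\Lambda_a$ be the difference of the two sides at $a$, on the Lie algebras.
Invariant polynomials act on matching functions at an archimedean place. So do
their Fourier transforms, the invariant operators with constant coefficients.
In the algebra generated by both, consider the operators $D$ such that
$\Lambda_a(D\phi)=0$ for all $a$ and all matching $\phi$. By the trace formula
they form a two-sided ideal. It contains the discriminant, because $\Lambda_a$
vanishes for regular semisimple $a$. A purely algebraic argument then shows that
it contains $1$, which is the theorem.

\paragr{The case $n=1$.}
Discard the diagonal entries of the $2\times2$ matrices. There remains a plane
with coordinates $b,c$ and invariant $q=bc$. On matching functions,
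$\Lambda=\sum_a\Lambda_a$ reduces to $\Lambda_0$, so $\Lambda(q\phi)=0$. Since
$\Lambda$ is invariant under the Fourier transform, also
$\Lambda(\Delta'\phi)=0$ for $\Delta'=\partial_b\partial_c$. Both operators
preserve matching. Hence $\Lambda(D\phi)=0$ for every nonempty word $D$ in $q$
and $\Delta'$. With $h=[\Delta',q]$, the Casimir relation reads
\[
1=4q\Delta'+2h-h^2+(b\partial_b-c\partial_c)^2 .
\]
The last term is killed by invariance under the group, so $\Lambda(\phi)=0$.

\paragr{Related ideas.}
The use of two-sided ideals of invariant differential operators to rule out
distributions on a singular set comes from the approach of Wallach \cite{Wa} and
Levasseur--Stafford \cite{LS} to Harish-Chandra's theorems. Mihatsch, Sankaran
and Yang \cite{MSY} let the algebra generated by the invariant polynomials and
the Laplacian act on matching functions, in their study of archimedean transfer
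for $n\leq2$. Theorem~\ref{thm:ideal} is a close relative of Losev's theorem
that the quantized Gieseker algebra with framing $2$ and parameter $-1$ is simple
\cite[Theorems 1.1 and 1.3]{Lo}. We do not use that theorem; an extra
hypothesis, which holds trivially here, allows an elementary proof. Induction
along $cb\neq0$, followed by an $\mathfrak{sl}_2$ argument on $cb=0$, is a
pattern found in \cite{RS,AGRS} and in Beuzart-Plessis's proof of the
fundamental lemma \cite{BP}.

\paragr{Plan of the article.}
Section~\ref{sec:not} fixes notation. Part~\ref{part:inf} treats the
infinitesimal case, for linear and unitary groups at once. Section~\ref{sec:alg}
contains the algebraic theorem, Section~\ref{sec:tf} the analytic inputs, and
Section~\ref{sec:inf} the infinitesimal density and transfer theorems.
Part~\ref{part:gp} deduces Theorems~\ref{thm:main} and~\ref{thm:density} by a
Cayley transform.

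\section{General notation}\label{sec:not}

\subsection{Groups and quotients}

\paragr{Invariants.}
We take $e_0$ as the last basis vector of $W$, with dual coordinate $e_0^*$. The
polynomials on $\gl_{n+1}$ invariant under conjugation by $GL_n$ are freely
generated by the coefficients of the characteristic polynomial and the
functions $e_0^*Y^ie_0$, $1\leq i\leq n$. A matrix is regular semisimple exactly
when the \emph{discriminant}
\[
d_n(Y)=\det\bigl(e_0^*Y^{i+j}e_0\bigr)_{0\leq i,j\leq n}
\]
is nonzero. For these facts and those of the next paragraph, see \cite{RS} and
\cite[\S\S2--3]{Zh}.

\paragr{The spaces.}\label{S:spaces}
The symbol $\star$ stands for $\eta$ or for a Hermitian form $\Phi$. We attach to
it a group $G^\star$, a character $\chi^\star$, and two subvarieties of
$\End_E(W_E)$ on which $G^\star$ acts by conjugation:
\[
\begin{array}{c|c|c|c|c}
\star&G^\star&\chi^\star&\xx^\star&X^\star\\ \hline
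\eta&G&\eta\circ\det&\End_F(W)&\{x\in\tG_E: x\bar x=1\}\\
\Phi&U_\Phi&1&\text{self-adjoint endomorphisms}&\tU_\Phi
\end{array}
\]
Over $E$, the triple $(G^\star,\xx^\star,X^\star)$ becomes
$(GL_n,\gl_{n+1},GL_{n+1})$. The invariants identify $\xx^\star/\!/G^\star$ with
an affine space $\Ac$ and $X^\star/\!/G^\star$ with $\tA$, independently of
$\star$. We write $a(\cdot)$ for the quotient maps and use subscripts for their
fibres. Put $\nu(z)=z\bar z^{-1}$. The maps from $G'_E$ and $U'_\Phi$ to $\tA$
send $(g,\tg)$ to $a(\nu(g^{-1}\tg))$ and $a(g^{-1}\tg)$ respectively.

Let $k$ be $F$ or $F_v$. The fibre above a regular semisimple $k$-point of $\Ac$
or $\tA$ has $k$-points for $\star=\eta$ and for exactly one class of Hermitian
forms over $k$. In these cases $G^\star(k)$ acts simply transitively on them.

\subsection{Over number fields}

\paragr{Places and measures.}
Let $\Hc_v$ be a finite set of representatives for the Hermitian forms at $v$.
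For almost all $v$, exactly one of them has a self-dual lattice, and we fix such
a lattice. We fix an isometry from the localization of each $\Phi\in\Hc$ onto an
element $\Phi_v\in\Hc_v$, respecting lattices for almost all $v$. The map
$\Phi\mapsto(\Phi_v)_v$ is injective, and each map $\Hc\to\Hc_v$ is onto.

We fix Haar measures on the $F_v$-points of $G$, $\tG$, $G_E$ and $U_\varphi$,
$\varphi\in\Hc_v$. For almost all $v$ they give volume $1$ to the integral
points. Ad\`elic groups carry the product measures. We write
$[L]=L(F)\bs L(\AAA)$, and for unipotent $L$ we give $[L]$ volume $1$.

For almost all $v$, the \emph{unit function} $\one_v$ on any of our spaces is
the characteristic function of its integral points. For a form without a
self-dual lattice we put $\one_v=0$. Almost all components of a pure tensor are
unit functions.

\paragr{Transfer factors.}\label{S:factors}
Fix a character $\eta'$ of $E^\times\bs\AAA_E^\times$ extending $\eta$, and let
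$\epsilon\in\{0,1\}$ have the parity of $n$. For regular semisimple
$F_v$-points $Y$ of $\xx^\eta$, $x$ of $X^\eta$ and $(g,\tg)$ of $G'_E$, put
\begin{align*}
\omega(Y)&=\eta_v\bigl(\det(e_0,Ye_0,\dots,Y^ne_0)\bigr),\\
\Omega_X(x)&=\eta'_v\bigl(\det(x)^{-\lfloor(n+1)/2\rfloor}
  \det(e_0,xe_0,\dots,x^ne_0)\bigr),\\
\Omega(g,\tg)&=\eta'_v(\det g^{-1}\tg)^{\epsilon}\,\Omega_X(\nu(g^{-1}\tg)).
\end{align*}
For a Schwartz function $\phi$ on $\xx^\star(F_v)$ and a regular semisimple $Y$
above $a$, put
\[
\Orb_a(\phi)=\int_{G^\star(F_v)}(\phi\omega)(g^{-1}Yg)\,dg,
\]
with $\omega=1$ in the unitary case. This converges and is continuous in $a$.
Matching and unstable Schwartz functions are defined as in \S\ref{S:orb}.

\paragr{The fundamental lemma.}\label{S:FL}
A \emph{matching family} at $v$ is a tuple $(\phi^\star)$, indexed by
$\{\eta\}\cup\Hc_v$, such that $\phi^\eta$ matches every $\phi^\varphi$. For
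almost all $v$ the unit functions form a matching family, both on the groups and
on the spaces $\xx^\star$. This is immediate when $v$ splits in $E$. Otherwise
it is the theorem of Yun and Gordon \cite{Yu}; see also \cite{BP}.

\paragr{The Fourier transform.}\label{S:weil}
Fix a nontrivial character $\psi$ of $F\bs\AAA$. On the Schwartz spaces
$\Sc(\xx^\star(F_v))$ and $\Sc(\xx^\star(\AAA))$, put
\[
\FF\phi(Y)=\int\phi(Y')\,\psi(\tr YY')\,dY'
\]
with the self-dual measure, so that $\FF^4=1$. Let $m$ be multiplication by
$\psi_v(\frac12\tr Y^2)$. By Weil \cite{We}, the local operator $(m\FF)^3$ is a
scalar $\gamma_v^\star$, the Weil index. For $\star\in\{\eta\}\cup\Hc$, almost
all $\gamma_v^\star$ equal $1$, and $\prod_v\gamma_v^\star=1$.

\part{The infinitesimal case}\label{part:inf}

\section{Algebraic preliminaries}\label{sec:alg}

\subsection{Ideals containing the discriminant}

\paragr{Statement.}
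In this section the base field is $\CC$ and $n\geq0$. Let $\Dc_n$ be the algebra
of differential operators with polynomial coefficients on $\gl_{n+1}$. It
contains the algebra $\Pc_n$ of $GL_n$-invariant polynomials and the Laplacian
$\Delta_n=\sum_{i,j}\partial^2/\partial Y_{ij}\partial Y_{ji}$. For
$Z\in\gl_n$, let $\xi_Z$ be the vector field $Y\mapsto[Z,Y]$. Let $\Lc_n$ be the
left ideal of $\Dc_n$ generated by the $\xi_Z$.

\begin{theorem}\label{thm:ideal}
Let $\Rc$ be a subalgebra of $\Dc_n^{GL_n}$ containing $\Pc_n$ and $\Delta_n$.
Let $\Ic$ be a two-sided ideal of $\Rc$ such that
\begin{enumerate}
\item[(a)] $\Rc\cap\Lc_n\subset\Ic$;
\item[(b)] $d_n\in\Ic$;
\item[(c)] $\Ic\cap\Pc_n$ is a radical ideal of $\Pc_n$.
\end{enumerate}
Then $\Ic=\Rc$.
\end{theorem}

The proof is by induction. The case $n=0$ is clear, since $d_0=1$. For
$n\geq1$, the theorem follows from Lemmas~\ref{lem:comm} and~\ref{lem:rank}.

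\paragr{Coordinates.}
Write
\[
Y=\begin{pmatrix}A&b\\c&t\end{pmatrix},\qquad q=cb,\qquad
\Delta'=\sum_i\partial_{b_i}\partial_{c_i}.
\]
We view $\Dc_{n-1}$ as the algebra of operators in the variable $A$, so that
$\Delta_n=\Delta_{n-1}+2\Delta'+\partial_t^2$. The algebra $\Rc$ contains
$\Delta_{n-1}$ and $\Delta'$, because
\[
[\Delta_n,[\Delta_n,\tr A^2]]=8\Delta_{n-1},\qquad
[\Delta_n,[\Delta_n,q]]=8\Delta'.
\]
Unipotent column operations turn $(e_0,Ye_0,\dots,Y^ne_0)$ into
$(e_0,b,\dots,A^{n-1}b)$, and likewise for the rows $e_0^*Y^i$. Hence
\begin{equation}\label{eq:dn}
d_n=\det(cA^{i+j}b)_{0\leq i,j\leq n-1}.
\end{equation}

\subsection{A commutator identity}

\paragr{From $q$ to $1$.}

\begin{lemma}\label{lem:comm}
If $\Ic$ satisfies \textup{(a)} and contains $q$, then $\Ic=\Rc$.
\end{lemma}

\begin{proof}
Introduce the following $n\times n$ matrices with entries in $\Dc_n$:
\begin{gather*}
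B_{ij}=\partial/\partial A_{ji},\qquad
L_{ij}=\sum_k(A_{ik}B_{kj}-A_{kj}B_{ik}),\\
\beta_{ij}=b_i\partial_{b_j}+\tfrac12\delta_{ij},\qquad
\beta'_{ij}=c_j\partial_{c_i}+\tfrac12\delta_{ij},\qquad
H=\beta+\beta',\qquad K=\beta-\beta'.
\end{gather*}
Then $\xi_Z=\tr(Z\mu)$ with $\mu=L+K$, so the entries of $\mu$ lie in $\Lc_n$.
For $M=1,A,B$ put $h_M=\tr(MH)$. The relations
\[
h_1=[\Delta',q],\qquad 2cAb=[h_1,cAb],\qquad h_A=[\Delta',cAb],\qquad
2h_B=[\Delta_{n-1},h_A]
\]
show in turn that $h_1$, $cAb$, $h_A$ and $h_B$ lie in $\Ic$.

We compute $[h_B,h_A]$. The entries of $A$ and $B$ commute with those of $\beta$
and $\beta'$, and
\[
[B_{ji},A_{lk}]=\delta_{il}\delta_{jk},\qquad
[H_{ij},H_{kl}]=\delta_{jk}K_{il}-\delta_{il}K_{kj}.
\]
Therefore
\begin{align*}
[h_B,h_A]&=\sum_{i,j,k,l}
 \bigl([B_{ji},A_{lk}]H_{ij}H_{kl}+A_{lk}B_{ji}[H_{ij},H_{kl}]\bigr)\\
&=\tr H^2+\tr(KL)=\tr H^2-\tr K^2+\tr(K\mu).
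\end{align*}
The entries of $\beta$ commute with those of $\beta'$, and
$h_1=n+\sum_i(b_i\partial_{b_i}+c_i\partial_{c_i})$. So
\[
\tr H^2-\tr K^2=4\sum_{i,j}(b_i\partial_{b_j}+\tfrac12\delta_{ij})
(c_i\partial_{c_j}+\tfrac12\delta_{ij})=4q\Delta'+2h_1-n .
\]
We obtain
\begin{equation}\label{eq:key}
n=4q\Delta'+2h_1-[h_B,h_A]+\tr(K\mu).
\end{equation}
The first three terms on the right lie in $\Ic$. The last lies in $\Lc_n$, and
also in $\Rc$ by \eqref{eq:key}. By (a) it lies in $\Ic$. Thus $n\in\Ic$.
\end{proof}

\subsection{Lowering the rank}

\paragr{From $d_n$ to $q$.}

\begin{lemma}\label{lem:rank}
Assume Theorem~\ref{thm:ideal} for $n-1$. If $\Ic$ satisfies \textup{(a)},
\textup{(b)} and \textup{(c)}, then $q\in\Ic$.
\end{lemma}

\begin{proof}
Let $e$ be the last basis vector of $\CC^n$ and $e^*$ the dual coordinate. The
quadric $\{(b,c):cb=1\}$ is the $GL_n$-orbit of $(e,e^*)$, with stabilizer
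$GL_{n-1}$. Let $M$ be an algebraic representation of $GL_n$, possibly of
infinite dimension. Each $u\in M^{GL_{n-1}}$ then defines an element
\[
\tilde u\in\bigl(M\otimes\CC[b,c,q^{-1}]\bigr)^{GL_n},\qquad
\tilde u(b,c)=g\cdot u\quad\text{whenever }(b,c/q)=(ge,e^*g^{-1}).
\]
This construction is natural in $M$. For $M=\Dc_{n-1}$ it is a homomorphism of
algebras $D\mapsto\tilde D$, and $q$ is central in the target. For large $N$ we
have $q^N\tilde D\in\Dc_n^{GL_n}$. Put
\[
\Rc'=\{D\in\Dc_{n-1}^{GL_{n-1}}:q^N\tilde D\in\Rc\text{ for large }N\},\qquad
\Ic'=\{D\in\Rc':q^N\tilde D\in\Ic\text{ for large }N\}.
\]
Then $\Rc'$ is a subalgebra and $\Ic'$ is a two-sided ideal of it. Polynomials
are sent to polynomials, up to powers of $q$. So $\Rc'\supset\Pc_{n-1}$, and
$\Ic'$ inherits (c). The operator $\Delta_{n-1}$ is $GL_n$-invariant, hence is
its own image, so it lies in $\Rc'$. By \eqref{eq:dn} we have
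$q^n\tilde d_{n-1}=d_n$, so $\Ic'$ satisfies (b).

We check (a). Let $\xi^A_Z$ be the part of $\xi_Z$ that differentiates in $A$,
and let $D\in\Rc'\cap\Lc_{n-1}$. The $GL_n$-equivariant map
\[
\Dc_{n-1}\otimes\gl_n\to\Dc_{n-1},\qquad D'\otimes Z\mapsto D'\xi^A_Z,
\]
sends $\Dc_{n-1}\otimes\gl_{n-1}$ onto $\Lc_{n-1}$. By complete reducibility,
$D$ is the image of some $u\in(\Dc_{n-1}\otimes\gl_{n-1})^{GL_{n-1}}$. Write
$\tilde u=\sum_iD_i\otimes Z_i$, with $Z_i\in\gl_n$ and
$D_i\in\Dc_{n-1}[b,c,q^{-1}]$. By naturality, $\tilde D=\sum_iD_i\xi^A_{Z_i}$.
Since $\gl_{n-1}$ kills $e$ and $e^*$, equivariance gives
\[
\sum_iD_i\,(Z_ib)_j=\sum_iD_i\,(cZ_i)_j=0\qquad(1\leq j\leq n).
\]
These sums are, up to sign, the coefficients of $\partial_{b_j}$ and
$\partial_{c_j}$ in $\sum_iD_i(\xi_{Z_i}-\xi^A_{Z_i})$. Hence
$\tilde D=\sum_iD_i\xi_{Z_i}$. For large $N$ we get
$q^N\tilde D\in\Rc\cap\Lc_n\subset\Ic$, so $D\in\Ic'$.

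The theorem for $n-1$ now gives $1\in\Ic'$. This means $q^N\in\Ic$ for some $N$,
and (c) gives $q\in\Ic$.
\end{proof}

\section{An infinitesimal trace formula}\label{sec:tf}

\subsection{Global distributions}

\paragr{Truncated kernels.}\label{S:trunc}
Fix $\star\in\{\eta\}\cup\Hc$. For $\star=\eta$, let $\tP$ run over the parabolic
subgroups of $\tG$ that contain the upper triangular subgroup of $G$. For
$\star=\Phi$, let $\tP$ run over the stabilizers in $\tU_\Phi$ of the subflags
of a fixed maximal isotropic flag in $V_E$. Put $P=\tP\cap G^\star$. Each $\tP$
is defined by a cocharacter $\lambda$ of $G^\star$, which gives the standard
Levi decompositions $\tP=\tM\tN$ and $P=MN$. Let $\tm$ and $\tn$ be the sums of
the zero and of the positive weight spaces of $\lambda$ in $\xx^\star$. Since
$\lambda$ contracts $\tn$ and fixes $\tm$,
\begin{equation}\label{eq:const}
a(Y+Z)=a(Y)\qquad(Y\in\tm,\ Z\in\tn).
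\end{equation}

For a truncation parameter $T$, let $\sigma^T_{\tP}(g)$ be Arthur's weight
$(-1)^{d}\hat\tau(H(g)-T)$. It is formed for $\tP\subset\tG$ if $\star=\eta$, and
for $P\subset U_\Phi$ if $\star=\Phi$, with $d$ the corank of the parabolic
subgroup. Its shape will play no role. It is bounded, and for $g$ in a compact
set $\sigma^T_{\tP}(\delta g)$ vanishes for all but finitely many
$\delta\in P(F)\bs G^\star(F)$ \cite[Lemma 5.1]{Ar}. For $a\in\Ac(F)$ and
$\phi\in\Sc(\xx^\star(\AAA))$, put
\begin{align*}
k_{\tP,a}(\phi,g)&=\sum_{Y\in\tm_a(F)}\int_{\tn(\AAA)}\phi(g^{-1}(Y+Z)g)\,dZ,\\
k_a^T(\phi,g)&=\sum_{\tP}\ \sum_{\delta\in P(F)\bs G^\star(F)}
\sigma^T_{\tP}(\delta g)\,k_{\tP,a}(\phi,\delta g),\\
J_a^{\star,T}(\phi)&=\int_{[G^\star]}k^T_a(\phi,g)\chi^\star(g)\,dg .
\end{align*}

\begin{theorem}[Zydor \cite{Zy1,Zy2}]\label{thm:zydor}
Let $T$ lie in a suitable translate of the positive chamber, which does not
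depend on $\phi$.
\begin{enumerate}
\item We have $\sum_a\int_{[G^\star]}|k_a^T(\phi,g)|\,dg<\infty$.
\item The function $T\mapsto J_a^{\star,T}(\phi)$ belongs to a finite-dimensional
space of exponential polynomials that does not depend on $a$ or $\phi$. Its
purely polynomial part is a constant, denoted $J_a^\star(\phi)$.
\item The distribution $J_a^\star$ transforms under $G^\star(\AAA)$ by
$\chi^\star$.
\item For regular semisimple $a$, we have
$J^\star_a(\phi)=\int_{G^\star(\AAA)}\phi(g^{-1}Yg)\chi^\star(g)\,dg$ if there is
$Y\in\xx^\star_a(F)$, and $J_a^\star=0$ otherwise.
\item We have $\sum_aJ_a^\star(\phi)=\sum_aJ_a^\star(\FF\phi)$.
\end{enumerate}
\end{theorem}

See \cite[\S\S3--5]{Zy1} for $\star=\Phi$ and \cite[\S\S3--5]{Zy2}, with $s=0$,
for $\star=\eta$. The first paper uses the Lie algebra of $\tU_\Phi$, which is
$\xx^\Phi$ multiplied by an element of $E$ of trace zero. By (2), $J_a^\star$ is
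a finite linear combination of the $J_a^{\star,T}$, with coefficients and points
$T$ independent of $a$. In particular, the series in (5) converge absolutely.

\paragr{Differential operators.}\label{S:arch}
Fix an embedding $E\subset\CC$, and let $v_0$ be the place of $F$ that it
induces. Fix also a finite place $v_1$ of $F$. The embedding identifies
$\xx^\star(F_{v_0})$ with a real form of $\gl_{n+1}(\CC)$ if $v_0$ is real, and
with $\gl_{n+1}(\CC)$ if $v_0$ is complex. Thus the same algebra $\Dc_n$ acts on
every space $\Sc(\xx^\star(\AAA))$, through the variable at $v_0$. In the complex
case it acts by holomorphic differential operators.

Let $\ell\in\CC^\times$ be defined by $\partial_z\psi_{v_0}=\ell\,\psi_{v_0}$. For
$Z\in\gl_{n+1}(\CC)$, let $\partial_Z$ be the derivative along $Z$ and
$l_Z(Y)=\tr ZY$. Then $\FF\,l_Z\FF^{-1}=\ell^{-1}\partial_Z$ and
$\FF\,\partial_Z\FF^{-1}=-\ell\,l_Z$. So $D\mapsto\hat D=\FF D\FF^{-1}$ is an
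automorphism of $\Dc_n$ that does not depend on $\star$. It has order $4$, and it
exchanges $\Pc_n$ with the algebra $\hat\Pc_n$ of invariant operators with
constant coefficients.

Functions $\theta\in C_c^\infty(\Ac(F_{v_1}))$ act on $\Sc(\xx^\star(\AAA))$ by
multiplication, through the map $a$ at $v_1$. This action commutes with $\Dc_n$.

\begin{lemma}\label{lem:basic}
For $p\in\Pc_n$, $\theta\in C_c^\infty(\Ac(F_{v_1}))$ and $Z\in\gl_n(\CC)$,
\[
J_a^\star(p\phi)=p(a)J_a^\star(\phi),\qquad
J_a^\star(\theta\phi)=\theta(a)J_a^\star(\phi),\qquad
J_a^\star(\xi_Z\phi)=0 .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:const}, the first two identities hold for each kernel $k_{\tP,a}$.

For the third, fix the finite component of $\phi$. The integral of
$k^T_a\chi^\star$ over a compact subset of $[G^\star]$ is continuous in the
archimedean component. By the Banach--Steinhaus theorem, so is $J_a^{\star,T}$,
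and hence so is $J_a^\star$. The character $\chi^\star$ is trivial on the
identity component of $G^\star(F_{v_0})$. Differentiating
Theorem~\ref{thm:zydor}(3), we see that $J_a^\star$ kills the derivative of
$\phi$ along any element of the real Lie algebra of this group. Every $\xi_Z$ is
a complex linear combination of such derivatives.
\end{proof}

\subsection{Matching and the Fourier transform}

\paragr{The theorem of Zhang and Xue.}
The following result is \cite[Theorem 4.17]{Zh} for finite $v$ and
\cite[Theorem 9.1]{Xu} for real $v$.

\begin{theorem}\label{thm:zx}
Suppose that $v$ does not split in $E$. There are constants
$c_\varphi\in\CC^\times$, for $\varphi\in\Hc_v$, with the following property. If
$(\phi^\eta,(\phi^\varphi))$ is a matching family of Schwartz functions, then so
is $(\FF\phi^\eta,(c_\varphi\FF\phi^\varphi))$.
\end{theorem}

\paragr{A form valid at all places.}

\begin{corollary}\label{cor:fourier}
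Let $v$ be any place. If $(\phi^\star)$ is a matching family at $v$, then so is
$(\gamma_v^\star\FF\phi^\star)$. In particular, $\FF$ preserves unstable
functions.
\end{corollary}

\begin{proof}
The last assertion follows by considering families with one nonzero member.

Suppose that $v$ does not split. The operator $m$ of \S\ref{S:weil} preserves
matching. Take a matching family in which $\phi^\varphi$ is not unstable;
functions with small regular semisimple support provide one. Applying $\FF^4$
and $(m\FF)^3$ gives $c_\varphi^4=1$ and
$c_\varphi^3\gamma_v^\varphi=\gamma_v^\eta$. Hence
$c_\varphi=\gamma_v^\varphi/\gamma_v^\eta$, as required.

Suppose that $v$ splits. The linear and unitary situations are then isomorphic,
up to the normalization of a Haar measure, and $\eta_v=1$. It is enough to show
that $\FF$ preserves unstable functions on $\xx^\eta(F_v)$. As in the local trace
formula of \cite[\S4]{Zh}, consider
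\[
\mathcal B(\phi_1,\phi_2)=\int_{G(F_v)}\int_{\xx^\eta(F_v)}
\phi_1(g^{-1}Yg)\,\overline{\phi_2(Y)}\,dY\,dg .
\]
This converges absolutely. Indeed, write $g=k\,\mathrm{diag}(t_1,\dots,t_n)k'$ in
the Cartan decomposition, with $|t_1|\geq\dots\geq|t_n|$. The Haar measure has
density $O(\prod_{i<j}|t_i/t_j|)$. A Schwartz function and its conjugates by a
compact group are bounded by a multiple of $\prod_{i,j}u(Y_{ij})$, where
$u(y)=\max(1,|y|)^{-2}$. Moreover $\int u(ty)u(y)\,dy=O(\min(1,|t|^{-1}))$. So
the inner integral of the absolute value is
\[
O\Bigl(\prod_{i<j}|t_j/t_i|\ \prod_i\min(|t_i|,|t_i|^{-1})\Bigr).
\]
The first product cancels the density, and the second is integrable.

By Plancherel's formula,
$\mathcal B(\FF\phi_1,\FF\phi_2)=\mathcal B(\phi_1,\phi_2)$. By Fubini's theorem
and the continuity of orbital integrals, $\phi_1$ is unstable if and only if
$\mathcal B(\phi_1,\cdot)=0$. The claim follows.
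\end{proof}

\section{Infinitesimal density and transfer}\label{sec:inf}

\subsection{A vanishing principle}

\paragr{Statement and proof.}
Let $\Sc=\bigoplus_\star\Sc(\xx^\star(\AAA))$, the algebraic direct sum over
$\{\eta\}\cup\Hc$. The operators $\FF$, $\theta$ and $D\in\Dc_n$ act on it
componentwise. For $\phi=(\phi^\star)\in\Sc$, put
\[
\Lambda_a(\phi)=J_a^\eta(\phi^\eta)-\sum_{\Phi\in\Hc}J_a^\Phi(\phi^\Phi),
\qquad\Lambda=\sum_{a\in\Ac(F)}\Lambda_a .
\]

\begin{proposition}\label{prop:vanish}
Let $\Mc\subset\Sc$ be a subspace stable under $\FF$, under $\Pc_n$ and under
$C_c^\infty(\Ac(F_{v_1}))$. If $\Lambda_a$ vanishes on $\Mc$ for all regular
semisimple $a\in\Ac(F)$, then it does so for all $a\in\Ac(F)$.
\end{proposition}

\begin{proof}
Let $\Rc$ be the algebra generated by $\Pc_n$ and $\hat\Pc_n$. It contains
$\Delta_n$, is stable under $D\mapsto\hat D$, and preserves $\Mc$. Put
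\[
\Ic=\{D\in\Rc:\Lambda_a(D\Mc)=0\text{ for all }a\in\Ac(F)\}.
\]
We must show that $1\in\Ic$.

We first claim that $D\in\Rc$ lies in $\Ic$ as soon as $\Lambda(D\Mc)=0$. Indeed,
for $\phi\in\Mc$ and every $\theta$, Lemma~\ref{lem:basic} gives
\[
0=\Lambda(D\theta\phi)=\sum_a\theta(a)\Lambda_a(D\phi).
\]
Let $\theta$ run over the characteristic functions of a sequence of compact open
sets shrinking to a given point $a_0\in\Ac(F)$. The series converges absolutely
and $\Ac(F)$ injects into $\Ac(F_{v_1})$, so the limit is
$\Lambda_{a_0}(D\phi)$. This proves the claim.

The set $\Ic$ is a right ideal, since $\Rc\Mc\subset\Mc$. By
Lemma~\ref{lem:basic}, $\Pc_n\Ic\subset\Ic$. For $D\in\Ic$ and $\phi\in\Mc$, the
trace formula gives
\[
\Lambda(\hat D\phi)=\Lambda(\FF D\FF^{-1}\phi)=\Lambda(D\FF^{-1}\phi)=0 .
\]
By the claim, $\hat D\in\Ic$. Thus $\hat\Ic=\Ic$, and so
$\hat\Pc_n\Ic\subset\Ic$. Hence $\Ic$ is a two-sided ideal of $\Rc$.

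A polynomial $p\in\Pc_n$ lies in $\Ic$ exactly when $p(a)=0$ for every $a$ with
$\Lambda_a(\Mc)\neq0$. So $\Ic\cap\Pc_n$ is radical, and by hypothesis it
contains $d_n$.

Finally, let $D\mapsto{}^tD$ be the anti-automorphism of $\Dc_n$ that fixes
polynomials and sends $\partial_Z$ to $-\partial_Z$. It preserves $\Rc$. It sends
$\xi_Z$ to $-\xi_Z$, because $\xi_Z$ has divergence zero. If
$D\in\Rc\cap\Lc_n$, then ${}^tD$ has the form $\sum_i\xi_{Z_i}D_i$, so
${}^tD\in\Ic$ by Lemma~\ref{lem:basic}. The two-sided ideal ${}^t\Ic$ therefore
satisfies (a), (b) and (c) of Theorem~\ref{thm:ideal}. It follows that
$1\in\Ic$.
\end{proof}

\subsection{The two theorems}

\paragr{Density.}

\begin{theorem}\label{thm:infdens}
Let $\phi=\phi_v\otimes\phi^v\in\Sc(\xx^\star(\AAA))$ with $\phi_v$ unstable.
Then $J_a^\star(\phi)=0$ for all $a\in\Ac(F)$.
\end{theorem}

\begin{proof}
Fix $v$ and $\star$, and let $\Mc\subset\Sc$ be the span of such functions. It is
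stable under multiplication by invariant functions, and under $\FF$ by
Corollary~\ref{cor:fourier}. The regular semisimple terms vanish on it by
Theorem~\ref{thm:zydor}(4). Apply Proposition~\ref{prop:vanish}.
\end{proof}

\paragr{Transfer.}
Take a matching family $(\phi_v^\star)$ at each place $v$, equal to the family of
unit functions for almost all $v$. Put $\phi^\eta=\bigotimes_v\phi_v^\eta$ and
$\phi^\Phi=\bigotimes_v\phi_v^{\Phi_v}$. If $\phi^\Phi\neq0$, the class $\Phi_v$
is determined outside a fixed finite set of places. This leaves finitely many
$\Phi$, so we obtain an element $\phi\in\Sc$.

\begin{theorem}\label{thm:inftr}
For such a $\phi$ we have $J_a^\eta(\phi^\eta)=\sum_\Phi J_a^\Phi(\phi^\Phi)$ for
all $a\in\Ac(F)$.
\end{theorem}

\begin{proof}
Let $\Mc$ be the span of these elements. It is stable under multiplication by
invariant functions. The families $(\gamma_v^\star\FF\phi_v^\star)$ are matching
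by Corollary~\ref{cor:fourier}, and they consist of unit functions for almost
all $v$. Since $\prod_v\gamma_v^\star=1$, they define the element $\FF\phi$. So
$\Mc$ is stable under $\FF$.

Let $a$ be regular semisimple. Exactly one $\Phi$ has
$\xx^\Phi_a(F)\neq\emptyset$. By Theorem~\ref{thm:zydor}(4) and the product
formula for $\omega$,
\[
\Lambda_a(\phi)=\prod_v\Orb_a(\phi_v^\eta)-\prod_v\Orb_a(\phi_v^{\Phi_v})=0 .
\]
Apply Proposition~\ref{prop:vanish}.
\end{proof}

\part{The global singular transfer}\label{part:gp}

\section{Geometric distributions on the groups}\label{sec:gp}

The reduction in this section follows \cite[\S3.1]{Zh}, \cite{Zy3} and
\cite{CZ}. We include the proofs.

\subsection{Definitions}

\paragr{The distributions $I^\star_{\ta}$.}\label{S:groupdef}
Let $\ta\in\tA(F)$, and keep the notation of \S\ref{S:trunc}. For
$f\in C_c^\infty(G'_E(\AAA))$, put
\[
k_{\tP,\ta}(f;x,g,\tg)=\sum_{(\gamma_1,\gamma_2)}
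\int_{N_E(\AAA)\times\tN_E(\AAA)}
f(x^{-1}\gamma_1n_1g,\ x^{-1}\gamma_2n_2\tg)\,dn_1\,dn_2,
\]
where the sum is over the elements of $M_E(F)\times\tM_E(F)$ above $\ta$. Then
$I^\eta_{\ta}(f)$ is the constant term in $T$ of
\[
\int_{[G]}\int_{[\tG]}\int_{[G_E]}\sum_{\tP}\sum_{\delta_1,\delta,\tilde\delta}
\sigma^T_{\tP}(\delta g)\,k_{\tP,\ta}(f;\delta_1x,\delta g,\tilde\delta\tg)\,
\eta(\det g)^{n+1}\eta(\det\tg)^n\,dx\,d\tg\,dg,
\]
where $\delta_1\in P_E(F)\bs G_E(F)$, $\delta\in P(F)\bs G(F)$ and
$\tilde\delta\in\tP(F)\bs\tG(F)$.

For $f\in C_c^\infty(U'_\Phi(\AAA))$, define $k_{\tP,\ta}(f;x,g)$ by the same
formula, without the subscripts $E$ and with $\tg=g$. Then $I^\Phi_{\ta}(f)$ is
the constant term of
\[
\int_{[U_\Phi]}\int_{[U_\Phi]}\sum_{\tP}\ 
\sum_{\delta_1,\delta\in P(F)\bs U_\Phi(F)}
\sigma^T_{\tP}(\delta g)\,k_{\tP,\ta}(f;\delta_1x,\delta g)\,dx\,dg .
\]
We compute both expressions as iterated integrals, with $g$ last.

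\paragr{Functions on $X^\star$.}
Locally or ad\`elically, a test function $f$ defines a test function
$f^\natural$ on $X^\star$. In the unitary case,
$f^\natural(z)=\int_{U_\Phi}f(x,xz)\,dx$. In the linear case,
\[
f_1(z)=\int_{G_E}f(x,xz)\,dx,\qquad
f^\natural(\nu(z))=\int_{\tG}f_1(z\tg)\,\eta'(\det z\tg)^\epsilon\,d\tg .
\]
A change of variables gives, for regular semisimple $s\in X^\star(F_v)$,
\begin{equation}\label{eq:orbX}
\Orb_{a(s)}(f)=\int_{G^\star(F_v)}(f^\natural\Omega_X)(g^{-1}sg)\,dg,
\end{equation}
with $\Omega_X=1$ in the unitary case. For almost all $v$ we have
$\one_v^\natural=\one_v$. In the linear case this holds because $\nu$ is
surjective on integral points at unramified places.

\subsection{Reduction to the infinitesimal case}

\paragr{The Cayley transform.}\label{S:cayley}
Fix $\ta\in\tA(F)$ and $\tau\in E^\times$ with $\bar\tau=-\tau$. Choose
$\zeta\in E$ of norm $1$ that is not a root of the characteristic polynomial
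given by $\ta$. The maps
\[
\kappa(Y)=\zeta\,(Y+\tau)(Y-\tau)^{-1},\qquad
\kappa^{-1}(x)=\tau\,(x+\zeta)(x-\zeta)^{-1}
\]
are inverse $G^\star$-equivariant isomorphisms between the open subsets of
$\xx^\star$ and $X^\star$ on which $Y^2-\tau^2$ and $x-\zeta$ are invertible. They
preserve regular semisimplicity. They induce an isomorphism $\kappa$ from an
open subset $\Ac^\circ\subset\Ac$ onto an open subset of $\tA$ containing $\ta$.
This isomorphism does not depend on $\star$, since over $E$ the formulas are the
same. Put $a=\kappa^{-1}(\ta)$.

We have $\kappa(Y)^i=(Y-\tau)^{-n}p_i(Y)$ for $0\leq i\leq n$, where the
polynomials $p_i(y)=\zeta^i(y+\tau)^i(y-\tau)^{n-i}$ form a basis of the
polynomials of degree at most $n$. So there is a unit $\rho\in E[\Ac^\circ]$ such
that, at every place,
\begin{equation}\label{eq:rho}
\Omega_X(\kappa(Y))=\eta'_v\bigl(\rho(a(Y))\bigr)\,\omega(Y).
\end{equation}

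\paragr{Comparison of the kernels.}

\begin{lemma}\label{lem:unfold}
Suppose that $\phi\in\Sc(\xx^\star(\AAA))$ agrees with $f^\natural\circ\kappa$ on
$\xx^\star_a(\AAA)$. Then $I^\star_{\ta}(f)=J^\star_a(\phi)$.
\end{lemma}

\begin{proof}
For fixed $g$, the sums over $\tP$ and $\delta$ are finite. The other sums
combine with the integrals over $x$ and $\tg$. It is enough to show that these
integrals turn $k_{\tP,\ta}$, together with the characters, into
$\chi^\star(g)k_{\tP,a}(\phi,g)$.

For a parabolic subgroup $Q=M_QN_Q$ of a reductive group $L$, the normalization
$\mathrm{vol}[N_Q]=1$ gives
\begin{equation}\label{eq:unfold}
\int_{Q(F)\bs L(\AAA)}\ \sum_{\gamma\in M_Q(F)}\int_{N_Q(\AAA)}
u(n\gamma x)\,dn\,dx=\int_{L(\AAA)}u(x)\,dx .
\end{equation}
The same holds with $u(x^{-1}\gamma n)$ on the left. The computations below,
applied first to $|f|$, justify all interchanges.

In the unitary case, write $\gamma_2n_2=\gamma_1n_1\gamma n$ with
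$\gamma=\gamma_1^{-1}\gamma_2$ and $n\in\tN(\AAA)$. Apply \eqref{eq:unfold} to
$(x,\gamma_1,n_1)$. The result is
\[
\sum_{\gamma\in\tM_{\ta}(F)}\int_{\tN(\AAA)}f^\natural(g^{-1}\gamma ng)\,dn .
\]
In the linear case, the same step gives
$\sum_\gamma\int_{\tN_E(\AAA)}f_1(g^{-1}\gamma n\tg)\,dn$, summed over the
$\gamma\in\tM_E(F)$ with $a(\nu(\gamma))=\ta$. Apply \eqref{eq:unfold} again, to
$\tg$ and $\tP\subset\tG$. Since $\eta'(\det g^{-1}\gamma n)=\eta(\det g)$, the
result, with the characters included, is
\[
\eta(\det g)\sum_{\substack{\gamma\in\tM_E(F)/\tM(F)\\ a(\nu(\gamma))=\ta}}
\int_{\tN_E(\AAA)/\tN(\AAA)}f^\natural(g^{-1}\nu(\gamma n)g)\,dn .
\]

Decompose matrices into blocks according to $\lambda$, and put $s=\gamma$ or
$s=\nu(\gamma)$ according to the case. Then $s$ runs over the block diagonal
points of $X^\star_{\ta}(F)$; in the linear case this is Hilbert's Theorem~90 for
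$\tM$. Let $X^\star(s)$ be the variety of block triangular elements of $X^\star$
with block diagonal part $s$. The map $n\mapsto\gamma n$, resp.\
$n\mapsto\nu(\gamma n)$, identifies $\tN$, resp.\ $\tN_E/\tN$, with $X^\star(s)$.

Being rational functions of a matrix, $\kappa^{\pm1}$ preserve block triangular
matrices and commute with taking the block diagonal part. So $Y=\kappa^{-1}(s)$
runs over $\tm_a(F)$, and $\kappa$ is an $F$-isomorphism from $Y+\tn$ onto
$X^\star(s)$. The measures on the two sides are the Tamagawa measures of nowhere
vanishing differential forms. On an affine space, two such forms differ by a
factor in $F^\times$. By the product formula the measures correspond. Finally,
$\phi=f^\natural\circ\kappa$ at all the points involved, by \eqref{eq:const}.
\end{proof}

\section{The transfer theorem}

\subsection{Infinitesimal test functions}

\paragr{The functions $f^\flat$.}\label{S:flat}
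Keep $\ta$ and $a$ as in \S\ref{S:cayley}. Let $S$ be a finite set of places,
containing the archimedean ones, such that for $v\notin S$:
\begin{itemize}
\item the unit functions are defined, $\one_v^\natural=\one_v$, and both forms of
the fundamental lemma hold;
\item $\eta'_v$ is unramified, and $2\tau$, $\zeta$, $\rho(a)$ and the values of
$\det(Y\pm\tau)$ at $a$ are units.
\end{itemize}
For $v\in S$, choose $\theta_v\in C_c^\infty(\Ac^\circ(F_v))$ with
$\theta_v(a)=1$. To a test function $f$ on $G'_E(F_v)$ attach
\[
f^\flat(Y)=\theta_v(a(Y))\ \eta'_v\bigl(\rho(a(Y))\bigr)\ f^\natural(\kappa(Y)),
\]
extended by zero. In the unitary case use the same formula without the factor
$\eta'_v$. Then $f^\flat\in C_c^\infty(\xx^\star(F_v))$. The construction applies
equally to functions on a product over several places of $S$, and it commutes
with tensor products. Write $\one^S=\bigotimes_{v\notin S}\one_v$.

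\begin{lemma}\label{lem:flat}
The map $f\mapsto f^\flat$ preserves matching and sends unstable functions to
unstable functions. For every test function $f_S$ at the places of $S$,
\[
I^\star_{\ta}(f_S\otimes\one^S)=J^\star_a(f_S^\flat\otimes\one^S).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:orbX} and \eqref{eq:rho},
$\Orb_{a'}(f^\flat)=\theta_v(a')\Orb_{\kappa(a')}(f)$ for regular semisimple
$a'\in\Ac^\circ(F_v)$. The other orbital integrals of $f^\flat$ vanish. This
proves the first assertion.

Let $v\notin S$ and $Y\in\xx_a^\star(F_v)$. Since
$\kappa(Y)-\zeta=2\zeta\tau(Y-\tau)^{-1}$, the conditions on $S$ show that $Y$ is
integral if and only if $\kappa(Y)$ is. Moreover
$\prod_{v\in S}\eta'_v(\rho(a))=1$, because $\rho(a)\in E^\times$ is a unit
outside $S$. So Lemma~\ref{lem:unfold} applies.
\end{proof}

\subsection{Proofs of the main results}

\paragr{Proof of Theorem~\ref{thm:density}.}
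Enlarge $S$ so that it contains $v$ and $f=f_v\otimes f'\otimes\one^S$. The
function $f_v^\flat$ is unstable. Lemma~\ref{lem:flat} and
Theorem~\ref{thm:infdens} give
$I_{\ta}^\star(f)=J_a^\star(f_v^\flat\otimes f'^{\,\flat}\otimes\one^S)=0$.\qed

\paragr{Proof of Theorem~\ref{thm:main}.}
Enlarge $S$ so that $f_v=\one_v$ for $v\notin S$. For $v\in S$ and
$\varphi\in\Hc_v$, choose a form $\Phi$ with $\Phi_v=\varphi$ and put
$f_{v,\varphi}=f_v^\Phi$. For $v\notin S$, put $f_{v,\varphi}=\one_v$. At every
place, $f_v$ and the $f_{v,\varphi}$ form a matching family.

Fix $\Phi\in\Hc$. For every $v$, both $f_v^\Phi$ and $f_{v,\Phi_v}$ match $f_v$,
so their difference is unstable. They are equal for almost all $v$. Changing one
component at a time and applying Theorem~\ref{thm:density}, we get
\[
I^\Phi_{\ta}(f^\Phi)=I^\Phi_{\ta}\Bigl(\bigotimes_vf_{v,\Phi_v}\Bigr).
\]
The tensor on the right is zero for all but finitely many $\Phi$.

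For $v\in S$, the functions $f_v^\flat$ and $f_{v,\varphi}^\flat$ form a matching
family by Lemma~\ref{lem:flat}. Together with the unit functions outside $S$,
they define an element $\phi\in\Sc$ to which Theorem~\ref{thm:inftr} applies.
Using Lemma~\ref{lem:flat} on both sides, we conclude that
\[
I^\eta_{\ta}(f)=J_a^\eta(\phi^\eta)=\sum_\Phi J_a^\Phi(\phi^\Phi)
=\sum_\Phi I^\Phi_{\ta}(f^\Phi).\tag*{\qedsymbol}
\]

\paragr{The formulation by tensor products.}\label{S:tensor}
Let $\mathsf A_v$ be the space of orbital integrals of test functions on
$G'_E(F_v)$, viewed as functions on the regular semisimple part of $\tA(F_v)$.
Let $\mathsf B_v$ be the corresponding space for tuples of test functions on the
groups $U'_\varphi(F_v)$, $\varphi\in\Hc_v$. By Theorem~\ref{thm:density},
$I_{\ta}^\eta$ and $\sum_\Phi I_{\ta}^\Phi$ define linear forms on the restricted
tensor products of the $\mathsf A_v$ and of the $\mathsf B_v$. The last theorem
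of \cite{CZ} says that these forms agree on the intersection of the two
products. For finite $S$ we have
\[
\bigotimes_{v\in S}\mathsf A_v\ \cap\ \bigotimes_{v\in S}\mathsf B_v
=\bigotimes_{v\in S}(\mathsf A_v\cap\mathsf B_v).
\]
The intersection is therefore spanned by matching pure tensors, and that
statement follows from Theorem~\ref{thm:main}.

\end{document}
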